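\documentclass[11pt]{article}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{{\bf The Correlation Gap for Matchings via Stable Marriage}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be a fractional matching, let $w$ be nonnegative edge weights, and let $G$ contain each edge $e$ independently with probability $x_e$. Guruganesh and Lee showed that the expected weight of a maximum matching of $G$ is at least $\kappa \sum_e w_e x_e$, with $\kappa = 0.476$ for unweighted bipartite graphs and $\kappa = 0.448$ for weighted bipartite graphs.

We give one short combinatorial proof of both statements, with $\kappa = 1/2$. We split each edge into parallel copies, let its two endpoints rank the copies in opposite orders, and consider the two stable matchings of Gale and Shapley. Apart from their theorem, the proof consists of one observation about independence and two counting inequalities. The same framework recovers the bound $(1-\ee^{-2})/2$ of Guruganesh and Lee for general graphs.
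\end{abstract}

\section{Introduction}

We consider how much of the value of a fractional matching survives independent rounding. Let $(V,E)$ be a finite simple graph, whose edges we call {\em potential edges}, with weights $w_e \geq 0$. A {\em fractional matching} is a vector $x \in [0,1]^E$ such that
\begin{equation}
\label{eq:degree}
\sum_{e \ni v} x_e \leq 1 \qquad \text{for every } v \in V.
\end{equation}
Every point of the matching polytope has this property. Throughout, $G$ is the random graph that keeps each $e \in E$ independently with probability $x_e$. We write $w(S)$ for the total weight of an edge set $S$, and $\nu_w(G)$ for the largest weight of a matching in $G$.

Guruganesh and Lee~\cite{GL17} proved that $\E[\nu_w(G)] \geq \kappa \sum_e w_e x_e$ with $\kappa = 0.476$ for bipartite graphs with unit weights, and with $\kappa = 1 - 3/(2\ee) \approx 0.448$ for bipartite graphs with arbitrary weights (their Theorems~1.1 and~1.2). The purpose of this paper is a simple proof of the following statement, which contains both.

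\begin{thm}
\label{thm:bipartite}
If $(V,E)$ is bipartite, then for every fractional matching $x$ and all weights $w \geq 0$,
\[
\E[\nu_w(G)] \geq \frac{1}{2} \sum_{e \in E} w_e x_e.
\]
\end{thm}

A variation of the argument gives their remaining result (their Theorem~1.3).

\begin{thm}
\label{thm:general}
For every graph $(V,E)$, every fractional matching $x$ and all weights $w \geq 0$,
\[
\E[\nu_w(G)] \geq \frac{1 - \ee^{-2}}{2} \sum_{e \in E} w_e x_e.
\]
\end{thm}

\subsection{Applications and Related Work}

\paragraph*{Contention Resolution Schemes and Correlation Gap.}
The best possible $\kappa$ is called the correlation gap. Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ14} showed that it is also the best guarantee of a {\em contention resolution scheme}, a rule that selects a matching of $G$ containing each $e$ with probability at least $\kappa x_e$. The work of Karp and Sipser~\cite{KS81} on sparse random graphs gives an upper bound of about $0.544$.

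We know of three later papers that reach $0.476$ for bipartite graphs. Each constructs such a scheme, and so allows weights.
\begin{itemize}
\item Bruggmann and Zenklusen~\cite{BZ22} have the simplest earlier proof that we know. They give the edges Poisson multiplicities, divide each multiplicity by the larger of the two endpoint degrees, and use the integrality of the bipartite matching polytope. They then compare the two dependent degrees with independent ones. The constant $0.4762$ is the numerical value of $\E[1/(1+\max(Y,Z))]$ for independent Poisson variables $Y,Z$ of mean $1$.
\item Nuti and Vondr\'ak~\cite{NV23} obtain $0.480$ by favoring edges at leaves, using single-item contention resolution for correlated distributions. A more involved scheme, analyzed with the FKG inequality, gives $0.509$.
\item MacRury, Ma and Grammel~\cite{MMG} obtain $0.478$, and $0.474$ for general graphs, by identifying the worst neighborhoods for an attenuated greedy algorithm.
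\end{itemize}
Our constants are therefore not records, and our contribution is the proof of Theorem~\ref{thm:bipartite}. It never examines the distribution of a degree, so there is no worst case to identify and no expectation to evaluate. It also needs no linear programming duality, polytope integrality or correlation inequality. For Theorem~\ref{thm:general}, short proofs already exist~\cite{BZ22,BGMMS}. We include one so that all three theorems of~\cite{GL17} follow from one framework.

\paragraph*{Stable Matchings and Other Ingredients.}
Our one tool is the theorem of Gale and Shapley~\cite{GS62}, whose proof we recall below. Several other ideas are borrowed. Splitting edges into parallel copies appears in~\cite{BZ22}. Stable matchings in which the two sides rank edges in opposite directions are the basis of Galvin's theorem on list edge coloring~\cite{Galvin95}. Running deferred acceptance over the possible divisions of an edge's weight goes back to Crawford and Knoer~\cite{CK81}. Charging unavailable edges to the shares of matched vertices is familiar from randomized primal-dual analysis~\cite{DJK13} and prophet inequalities~\cite{LS18}. The matching used for Theorem~\ref{thm:general} is a form of the perturbed greedy algorithm~\cite{AGKM11,TWZ20}. We are not aware of an earlier use of the two extreme stable matchings to bound a correlation gap.

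\subsection{Organization}
Section~\ref{sec:techniques} introduces the parallel copies and two lemmas on stable matchings. Section~\ref{sec:bipartite} proves Theorem~\ref{thm:bipartite}, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\section{Techniques}
\label{sec:techniques}

\paragraph*{Parallel Copies.}
Edges of weight zero can be discarded, so assume $w_e > 0$ for all $e$. Fix a positive integer $N$. Replace each $e \in E$ by $N$ parallel {\em copies} $(e,1), \dots, (e,N)$, each of weight $w_e$. Let $H$ be the random multigraph that contains each copy $(e,k)$ independently with probability $x_e/N$; we identify $H$ with its edge set. Some copy of $e$ appears with probability at most $x_e$, independently for different $e$. Since adding edges cannot decrease $\nu_w$,
\begin{equation}
\label{eq:copies}
\E[\nu_w(H)] \leq \E[\nu_w(G)].
\end{equation}

\paragraph*{Stable Matchings.}
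Before $H$ is sampled, each vertex fixes a strict ranking of all copies incident to it. A matching $M$ {\em dominates} a copy $f$ if some endpoint of $f$ is covered by an edge of $M$ that it ranks above $f$. A matching $M \subseteq H$ is {\em stable in $H$} if it dominates every edge of $H \setminus M$.

\begin{lem}[Gale and Shapley~\cite{GS62}]
\label{lem:gs}
Suppose $H$ is bipartite with sides $V_1$ and $V_2$. For $i = 1,2$ there is a stable matching $M_i$ that gives each vertex of $V_i$ the best edge it has in any stable matching, if it has one.
\end{lem}

\begin{proof}
This is the usual deferred acceptance argument; take $i=1$. Start with $A = H$. Each vertex of $V_1$ {\em proposes} its best edge in $A$, if it has one. While some $v \in V_2$ receives two proposals, say $g$ ranked above $f$, delete $f$ from $A$ and update the proposals. The final proposals form a matching $M_1$. It dominates the other edges of $A$ at their ends in $V_1$. It dominates the deleted edges at their ends in $V_2$, because the best proposal at such a vertex only improves. So $M_1$ is stable.

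It remains to see that every stable matching $M$ stays inside $A$. Otherwise, consider the first deletion of an edge $f \in M$, in favor of a proposal $g$ from $u$ to $v$. Then $g \notin M$. But $M$ does not dominate $g$ at $v$, where it uses $f$, or at $u$, whose best edge in $A \supseteq M$ is $g$. This contradicts stability.
\end{proof}

\paragraph*{Free Copies.}
Call a copy $f$, whether or not it belongs to $H$, {\em free} if no stable matching of $H$ dominates it. Let $K$ be the set of edges of $H$ that lie in every stable matching of $H$.

\begin{lem}
\label{lem:free}
Every copy $f = (e,k)$ satisfies $\Pr[f \in K] \geq \frac{x_e}{N} \Pr[f \text{ is free}]$.
\end{lem}

\begin{proof}
A matching that dominates $f$ does not contain $f$, and it is stable in $H \cup \{f\}$ if and only if it is stable in $H \setminus \{f\}$. Hence the event that $f$ is free depends only on $H \setminus \{f\}$, and is independent of the event $f \in H$. When both events occur, $f \in K$ by the definition of stability.
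\end{proof}

\section{Bipartite Graphs}
\label{sec:bipartite}

We let the copies of an edge represent the ways to divide its weight between its endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $V_1$ and $V_2$ be the two sides. For $e = (u,v)$ with $u \in V_1$ and $v \in V_2$, the copy $f = (e,k)$ offers its endpoints the {\em shares}
\[
s_u(f) = \frac{k}{N}\, w_e, \qquad s_v(f) = \frac{N+1-k}{N}\, w_e.
\]
Each vertex prefers larger shares, with ties broken in advance. Given $H$, let $y_z$ be the largest share that vertex $z$ receives in a stable matching of $H$, or $0$ if no stable matching covers $z$. We bound $w(K) + \sum_z y_z$ from both sides.

\medskip
\noindent {\em Lower bound.}
If a copy $f$ of $e = (u,v)$ is not free, then $s_u(f) \leq y_u$ or $s_v(f) \leq y_v$. At either endpoint, the copies of $e$ offer the shares $w_e/N, 2w_e/N, \dots, w_e$, once each. So at most $N(y_u + y_v)/w_e$ copies of $e$ are not free, that is,
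\[
\frac{w_e}{N} \cdot \#\{\text{free copies of } e\} \geq w_e - y_u - y_v.
\]
Multiply by $x_e$, sum over $e$, and take expectations. By Lemma~\ref{lem:free} and then~\eqref{eq:degree},
\begin{equation}
\label{eq:lower}
\E[w(K)] \geq \sum_{e = (u,v) \in E} x_e \E[w_e - y_u - y_v] \geq \sum_{e \in E} w_e x_e - \E\Big[\sum_{z \in V} y_z\Big].
\end{equation}

\medskip
\noindent {\em Upper bound.}
Take $M_1$ and $M_2$ from Lemma~\ref{lem:gs}. Then $\sum_z y_z$ is the sum of the shares of $V_1$ in $M_1$ and the shares of $V_2$ in $M_2$. The two shares of a copy add up to $1 + 1/N$ times its weight, so $\sum_z y_z \leq (1 + 1/N)\, w(M_1 \cup M_2)$. Moreover, $K \subseteq M_1 \cap M_2$. Therefore
\begin{align}
w(K) + \sum_{z \in V} y_z
&\leq \Big(1 + \frac1N\Big) \big( w(M_1 \cap M_2) + w(M_1 \cup M_2) \big) \nonumber \\
&= \Big(1 + \frac1N\Big) \big( w(M_1) + w(M_2) \big)
\leq 2 \Big(1 + \frac1N\Big) \nu_w(H). \label{eq:upper}
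\end{align}

Together, \eqref{eq:copies}, \eqref{eq:lower} and~\eqref{eq:upper} give
\[
\E[\nu_w(G)] \geq \frac{N}{2(N+1)} \sum_{e \in E} w_e x_e.
\]
The left side does not depend on $N$, and letting $N \to \infty$ completes the proof.
\end{proof}

Already $N = 20$ gives the ratio $10/21 > 0.476$.

\section{General Graphs}
\label{sec:general}

Outside the bipartite case, a stable matching need not exist. Lemma~\ref{lem:free} still holds, and we guarantee existence by having all vertices use one ranking.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $r = (1 + 2/N)^{-1}$. For $0 \leq k \leq N$, define
\[
s(e,k) = \frac{1 - r^k}{2}\, w_e, \qquad h(e,k) = w_e - 2 s(e,k) = r^k w_e.
\]
The copy $(e,k)$ offers the share $s(e,k)$ to each endpoint, and $h(e,k)$ is the weight left over. The choice of $r$ ensures that
\begin{equation}
\label{eq:telescope}
s(e,k) - s(e,k-1) = h(e,k)/N \qquad \text{for } 1 \leq k \leq N.
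\end{equation}
Order all copies by decreasing share, with ties broken in advance, and let every vertex prefer earlier copies. A matching is then stable in $H$ exactly when it consists of those edges of $H$ that meet no earlier edge of the matching. So the greedy matching is the only stable matching, and it equals $K$. Let $y_z$ be the share of $z$ in $K$, or $0$ if $z$ is not covered. Then
\begin{equation}
\label{eq:split}
w(K) = \sum_{f \in K} h(f) + \sum_{z \in V} y_z.
\end{equation}

Fix $e = (u,v)$, and let $j \in \{0, \dots, N\}$ be the largest index with $s(e,j) \leq y_u + y_v$. Every copy $(e,k)$ with $k > j$ offers more than both $y_u$ and $y_v$, so it is free. By~\eqref{eq:telescope},
\[
\frac1N \sum_{k \,:\, (e,k) \text{ is free}} h(e,k) \geq s(e,N) - s(e,j) \geq s(e,N) - y_u - y_v.
\]
Multiply by $x_e$, sum over $e$, and take expectations. As before, Lemma~\ref{lem:free} and~\eqref{eq:degree} give
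\[
\E\Big[\sum_{f \in K} h(f)\Big] \geq \frac{1 - r^N}{2} \sum_{e \in E} w_e x_e - \E\Big[\sum_{z \in V} y_z\Big].
\]
By~\eqref{eq:copies} and~\eqref{eq:split}, it follows that $\E[\nu_w(G)] \geq \E[w(K)] \geq \frac{1 - r^N}{2} \sum_e w_e x_e$. Finally, $r^N \to \ee^{-2}$ as $N \to \infty$.
\end{proof}

\end{document}
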